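\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}_{min}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Wigner and Uhlhorn theorems for minimal tripotents]{Uhlhorn's theorem and the non-bijective Wigner theorem for triple transition pseudo-probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peralta proved that a bijection preserving triple transition pseudo-probabilities between the minimal tripotents of two atomic JBW$^*$-triples extends to a triple isomorphism. We weaken this hypothesis in two directions. First, we determine all surjections which only preserve the vanishing of the pseudo-probability in both directions. On each Cartan factor not isomorphic to one of type 1 or 3, they agree up to phases with a linear or conjugate-linear triple isomorphism. Second, we drop bijectivity. Maps preserving only the modulus of the pseudo-probability reduce to maps preserving the pseudo-probability itself. On a Cartan factor, the latter are triple homomorphisms or take values in a Hilbert space or a spin factor, apart from sporadic cases of dimension at most 21. We also show that every isometry between sets of minimal tripotents, surjective or not, extends to a real linear isometry.
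\end{abstract}

\maketitle

\section{Introduction}

In the Hilbert space model of quantum mechanics, a pure state is a minimal projection in $B(H)$, and the transition probability between $p$ and $q$ is $\operatorname{tr}(pq)$. By Wigner's theorem, a bijection of the pure states preserving this number is induced by a unitary or an antiunitary. The theorem has two classical sharpenings. Bijectivity can be dropped if one allows linear and conjugate-linear isometries (see \cite{Geher}). Alternatively, as U. Uhlhorn \cite{Uhl} showed for $\dim H\geq 3$, it suffices that the bijection preserve zero transition probability in both directions.\smallskip

L. Moln\'ar \cite[Theorem 2]{Molnar} obtained a Wigner theorem for minimal partial isometries, with $\operatorname{tr}(e^*v)$ in place of $\operatorname{tr}(pq)$. A.M. Peralta \cite{Pe22} carried this quantity over to the set $\U(M)$ of minimal tripotents of a JBW$^*$-triple $M$. If $\varphi_v$ is the pure atom supported at $v$, the \emph{triple transition pseudo-probability} from $e$ to $v$ is $TTP(e,v)=\varphi_v(e)$. He then proved the following.

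\begin{theorem}\label{t Peralta}{\rm\cite[Theorem 3.2 and Corollary 3.3]{Pe23}} Let $M$ and $N$ be atomic JBW$^*$-triples. Every bijection $\U(M)\to\U(N)$ preserving $TTP$ preserves orthogonality and extends to a triple isomorphism.
\end{theorem}

To our knowledge, neither sharpening of Wigner's theorem was available in this setting, except for triples of rank one (cf. \cite[Proposition 2.2]{Pe22}). This paper supplies both.\smallskip

Theorem \ref{t Uhlhorn} is the analogue of Uhlhorn's theorem. It describes every surjection $\Phi:\U(M)\to\U(N)$ such that
$$TTP(e,v)=0\iff TTP(\Phi(e),\Phi(v))=0,$$
with no restriction on type, rank or dimension. On a summand not isomorphic to a Cartan factor of type 1 or 3, such a map is a linear or conjugate-linear triple isomorphism up to phases. On the remaining summands we list all the additional symmetries.\smallskip

Theorems \ref{t nonsurjective} and \ref{t Wigner} form the non-bijective Wigner theorem. The second reduces arbitrary preservers of $|TTP|$ to preservers of $TTP$, and the first describes these. They need not be triple homomorphisms, and the obstruction is governed by one number. For a Cartan factor $C$ of rank $\geq2$, let $s(C)$ be the dimension of the Peirce-2 subspace of a rank-two tripotent. If $s(D)<2s(C)$, every preserver of $TTP$ from $C$ to $D$ is a triple homomorphism or takes values in a Hilbert space. This threshold is sharp. Beyond it, the only new maps are those into spin factors, which we parametrize, and sporadic ones in low dimension. For instance, there is a sporadic map from the $4\times4$ matrices into the exceptional factor of type 5. We do not parametrize the sporadic maps, and for two factors we do not decide whether any exist (Remark \ref{r sporadic}).\smallskip

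The arguments do not use Theorem \ref{t Peralta}, which is recovered in Corollary \ref{c monotone}. Finally, Theorem \ref{t Tingley} removes surjectivity from the Tingley type theorem \cite[Theorem 3.8]{Pe23}.\smallskip

Several ingredients have relatives elsewhere. In finite dimension, preservers of $TTP$ induce holomorphic isometric embeddings between compact Hermitian symmetric spaces. Non-rigid families of such embeddings into quadrics appear in \cite{ChiZheng,MNT,MN}, and Remark \ref{r spin} is a version of that phenomenon. Quadratic embeddings of projective spaces in Grassmannians of lines were classified, without a metric condition, by Sierra and Ugaglia \cite{SU}. Recovering lines from a relation like $TTP=0$ is a known method for spherical buildings \cite{KVM}. Partial conjugations are familiar from the study of separable states \cite{FLPS}, and the polarization argument in Theorem \ref{t Wigner} goes back to Calabi \cite{Calabi}.

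\section{Background and known results}

We follow the terminology of \cite{FriRu85,Loos}. A tripotent $e$ in a JB$^*$-triple $M$ has Peirce subspaces $M_k(e)=\{x:\{e,e,x\}=\frac k2x\}$, with projections $P_k(e)$, $k=0,1,2$. It is \emph{minimal} if $M_2(e)=\CC e\neq\{0\}$, and in that case $P_2(e)x=\varphi_e(x)e$. We write $e\perp v$ if $v\in M_0(e)$.\smallskip

From now on $M$ and $N$ are atomic JBW$^*$-triples, that is, $\ell_\infty$-sums of Cartan factors. The letters $C$ and $D$ denote Cartan factors. The \emph{socle} $\soc(M)$ is the linear span of $\U(M)$. We put $\R(M)=\CC\,\U(M)$, and write $\TT$ for the unit circle.

For types 1, 2 and 3 we identify the socle with the algebraic tensor product $H_1\otimes H_2$, with $\Lambda^2H$, and with the symmetric tensors over $H$. The elements of $\R$ are then the tensors $\xi\otimes\eta$, $\xi\wedge\eta$ and $\xi\otimes\xi$, respectively. The type 3 factor over $H$ is denoted by $S(H)$, and the matrix factors of types 1, 2, 3 by $M_{m,n}$, $A_n$, $S_n$. Factors of rank one are Hilbert spaces. The exceptional factors, of types 5 and 6, have dimensions 16 and 27.\smallskip

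Since $TTP(e,v)=\overline{TTP(v,e)}$ \cite[Lemma 2.2]{FriRu85}, there is a Hermitian form on $\soc(M)$ with $\ip ev=TTP(e,v)$. We use the following standard facts.

\begin{enumerate}[(F1)]
\item Each $x\in\soc(M)$ is a finite sum $\sum s_ke_k$, with $s_k>0$ and mutually orthogonal $e_k\in\U(M)$. Thus $\|x\|=\max s_k$ and $\|x\|_2^2:=\ip xx=\sum s_k^2$, so the form is an inner product. Peirce projections act on the socle as orthogonal projections. The bidual of the norm closure of $\soc(M)$ is $M$ (see \cite{FriRu85,BuChu}). Orthogonality for the inner product is written $\perp_2$.

\item If $e\perp e'$ in $\U(C)$, then $S=C_2(e+e')$ is a spin factor, which we call a \emph{spin corner}. Its dimension $s(C)$ is $4,6,3,\dim C,8,10$ for types $1,\dots,6$, respectively (see \cite{DanFri,Loos} and \cite[\S3]{KalPe}). For a suitable conjugation on $S$,
$$\{x,y,z\}=\tfrac12\big(\ip xyz+\ip zyx-\ip x{\bar z}\bar y\big).$$
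The set $S\cap\R(C)$ consists of the \emph{null vectors} of $q(x)=\ip x{\bar x}$.

\item If $C$ has rank $\geq 2$, any two minimal tripotents lie in a common spin corner \cite[Lemma 3.10]{FerPe}.
\end{enumerate}

Self-conjugate subspaces of a spin corner of dimensions 3 and 4 are copies of $S_2$ and $M_{2,2}$. We call the latter \emph{blocks}. By (F3), if $s(C)\geq4$, any two minimal tripotents lie in a block.

In a copy of $S_2$ or $M_{2,2}$, the points $\xi\otimes\eta$ and $\xi'\otimes\eta'$ are joined by the curve $((1-t)\xi+t\xi')\otimes((1-t)\eta+t\eta')$. In rank one we can use a segment. Hence:

\begin{enumerate}[(F4)]
\item Any two elements of $\R(C)$ lie on a polynomial curve $\gamma:\CC\to\R(C)$.
\end{enumerate}

In particular, given $e,v\in\U(C)$, some $w\in\U(C)$ satisfies $\ip we\neq0\neq\ip wv$. So the summands of $M$ correspond to the connected components of the relation $TTP\neq0$.\smallskip

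For $x,y\in\soc(M)$ define
$$G(x)y=\ip xyx-\{x,y,x\},\qquad \rho(x,y)=\|x\|_2^2\|y\|_2^2+|\ip xy|^2-2\ip{\{x,x,y\}}y.$$

\begin{lemma}\label{l G rho}
\begin{enumerate}[$(a)$]
\item We have $x\in\R(M)$ if and only if $G(x)=0$. If $x$ lies in a spin corner $S$, with Peirce projection $P_S$, then $G(x)y=\frac12q(x)\overline{P_Sy}$.
\item For $e,v\in\U(M)$ we have $\rho(e,v)=\|P_0(e)v\|_2^2$, which equals $|\ip e{\bar v}|^2$ in a spin corner. Moreover, $\rho(e,v)=1$ if and only if $e\perp v$, and $\rho(e,v)=0$ if and only if $\spn\{e,v\}\subseteq\R(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ For minimal $e$ we have $\{e,y,e\}=\ip eye$. Conversely, if $x=\sum s_ke_k$ as in (F1), then $G(x)e_1=s_1\sum_{k>1}s_ke_k$. The last formula follows from (F2) and Peirce arithmetic.

$(b)$ The first identity follows by expanding $v$ in its Peirce components. In a spin corner, $P_0(e)v=\ip v{\bar e}\bar e$. The rest follows from (F2) and (F3), and is clear for rank-one factors and for different summands.
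\end{proof}

A map $\Phi:\U(M)\to\U(N)$ preserving $TTP$ preserves Gram matrices. It therefore extends to a linear map $T:\soc(M)\to\soc(N)$ which preserves the inner product and sends $\R(M)$ into $\R(N)$ (cf. \cite[Theorem 2.3]{Pe22}). We call such a map $T$ a \emph{rank-one isometry}. Conversely, every rank-one isometry restricts to a preserver of $TTP$.

A preserver of $TTP$, or of $|TTP|$, sends each summand of $M$ into a single summand of $N$. It is the same thing as a family of preservers, defined on the summands of $M$, with mutually $\perp_2$ ranges. So it suffices to study such maps on one Cartan factor.

\section{Main results}

\subsection{Non-surjective preservers}

We first examine one spin corner at a time.

\begin{proposition}\label{p corner} Let $T:\soc(C)\to\soc(D)$ be a rank-one isometry, and let $S$ be a spin corner of $C$. There is $t(S)\in[0,1]$ such that $\rho(Te,Tv)=t(S)^2\rho(e,v)$ for all $e,v\in\U(S)$. Moreover:
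\begin{enumerate}[$(a)$]
\item if $t(S)=0$, then $T(S)\subseteq\R(D)$;
\item if $t(S)>0$, then $T(S)$ lies in a spin corner of $D$;
\item if $0<t(S)<1$, then $s(D)\geq2s(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The quadratic map $x\mapsto G(Tx)$ vanishes on the null vectors of the non-degenerate form $q$. Hence $G(Tx)=q(x)\Omega$ on $S$, for a fixed operator $\Omega$. If $\Omega=0$, then $T(S)\subseteq\R(D)$, and we put $t(S)=0$.

Suppose $\Omega\neq0$, and take $x\in S$ with $q(x)\neq0$. Then $Tx$ is a sum of two elements of $\R(D)$, but is not in $\R(D)$. By (F3) it lies in a spin corner $S'$. By Lemma \ref{l G rho}$(a)$, $S'$ is the range of $\Omega$, so it does not depend on $x$. Thus $T(S)\subseteq S'$, and there is $c\neq0$ with
$$\ip{Tx}{\overline{Ty}}=c\ip x{\bar y}\qquad(x,y\in S).$$
We put $t(S)=|c|$, and Lemma \ref{l G rho}$(b)$ gives the formula for $\rho$.

The linear isometry $T'y=\overline{T\bar y}$ satisfies $\ip{Tx}{T'y}=c\ip xy$, so $|c|\leq1$. The map $T'-\bar cT$ is $\sqrt{1-|c|^2}$ times an isometry, and its range is $\perp_2$ to $T(S)$. If $|c|<1$, it follows that $\dim S'\geq2\dim S$.
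\end{proof}

\begin{corollary}\label{c monotone} Let $\Phi:\U(M)\to\U(N)$ preserve $TTP$. Then $\rho(\Phi(e),\Phi(v))\leq\rho(e,v)$ for all $e,v$. If $\Phi$ preserves orthogonality, it extends to a weak$^*$ continuous isometric triple homomorphism. If $\Phi$ is surjective, it extends to a triple isomorphism.
\end{corollary}

\begin{proof}
The inequality is trivial for different summands. In a rank-one summand both sides vanish, and otherwise we apply (F3) and Proposition \ref{p corner}.

If $\Phi$ preserves orthogonality, then by (F1) its linear extension preserves norms and cubes, and hence triple products. We extend it to the norm closure of the socle and take the bitranspose, as in \cite[Corollary 2.5]{Pe22}.

If $\Phi$ is surjective, it is bijective and the inequality also applies to $\Phi^{-1}$. So $\rho$, and with it orthogonality, is preserved in both directions.
\end{proof}

\begin{lemma}\label{l dichotomy} Let $C$ have rank $\geq2$, and let $T:\soc(C)\to\soc(D)$ be a rank-one isometry with $t(S)\in\{0,1\}$ for every spin corner $S$. Then either $T$ preserves orthogonality, or its range lies in $\R(D)$.
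\end{lemma}

\begin{proof}
For $x,y\in\R(C)$ we have
$$\rho(Tx,Ty)\,\big(\rho(x,y)-\rho(Tx,Ty)\big)=0.$$
If neither factor vanished identically, (F4) would produce two non-zero polynomials in a real variable with zero product. If the second factor vanishes, $T$ preserves orthogonality. If the first vanishes, then $G(Tx+Ty)=0$ for all $x,y\in\R(C)$. Since $G\circ T$ is quadratic, it then vanishes on $\soc(C)$.
\end{proof}

Two situations escape the dimension count in Proposition \ref{p corner}$(c)$ and need separate arguments.

\begin{lemma}\label{l 3 to 2} Let $T:\soc(S(H))\to\Lambda^2K$ be a rank-one isometry whose range is not contained in any $\Lambda^2E$ with $\dim E\leq5$. Then $t(S)\in\{0,1\}$ for every spin corner $S$.
\end{lemma}

\begin{proof}
The hypothesis holds on every subspace of $H$ of dimension at least 5, so we may assume that $H$ and $K$ are finite dimensional. Fix a unit vector $\xi_0$, put $H_0=\{\xi_0\}^\perp$, and write $T(\xi_0\otimes\xi_0)=a\wedge b$ with $a,b$ orthonormal.

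For $\eta\in H_0$, the image of $(\xi_0+\eta)\otimes(\xi_0+\eta)$ is decomposable and has coefficient 1 at $a\wedge b$. It therefore equals $(a+X+X')\wedge(b+Y+Y')$, where $X,Y$ are linear and $X',Y'$ are quadratic maps $H_0\to\{a,b\}^\perp$. Comparing degrees gives
\begin{gather}
T(\eta\otimes\eta)=X'\wedge b+a\wedge Y'+X\wedge Y,\label{e1}\\
X\wedge Y'+X'\wedge Y=0,\qquad X'\wedge Y'=0.\label{e2}
\end{gather}
Since $T$ preserves inner products,
\begin{gather}
\|X\|^2+\|Y\|^2=2\|\eta\|^2,\qquad\|X'\|^2+\|Y'\|^2+\|X\wedge Y\|^2=\|\eta\|^4,\label{e3}\\
\ip{X'(\eta)}{X(\eta')}+\ip{Y'(\eta)}{Y(\eta')}=0\qquad(\eta,\eta'\in H_0).\label{e4}
\end{gather}
For a unit vector $\eta$, the corner containing $\xi_0\otimes\xi_0$ and $\eta\otimes\eta$ has $t=\|X\wedge Y\|$. It thus suffices to show that $X\wedge Y\equiv0$ or $(X',Y')\equiv0$. Suppose that neither holds.

By \eqref{e2}, $X'$ and $Y'$ lie in $\spn\{X,Y\}$ on the dense set where $X\wedge Y\neq0$. So they take values in $F=X(H_0)+Y(H_0)$, and the hypothesis forces $\dim F\geq4$. In particular $\dim H_0\geq2$, and $\dim H_0\geq3$ if $X$ or $Y$ has rank at most one.

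By \eqref{e2} and unique factorization, $(X',Y')=(\alpha_1c,\alpha_2c)$. Here $\alpha_1,\alpha_2$ are coprime forms of degree $d\leq2$, the map $c\not\equiv0$ has degree $2-d$, and
$$c\wedge(\alpha_1Y-\alpha_2X)=0.$$
We may change the basis $a,b$ by an element of $SU(2)$, which transforms $(X,Y)$ and $(\alpha_1,\alpha_2)$ accordingly.\smallskip

\emph{Case $d=0$.} We may assume that $Y'=0$ and $X'\wedge Y=0$. If $Y$ has rank one, then $X'$ is a quadratic form times a fixed vector. This form has a non-trivial zero in $\ker Y$, where \eqref{e3} fails.

Hence $Y$ has rank at least two, and $X'=\lambda Y$ for a linear form $\lambda\neq0$. By \eqref{e4}, the ranges of $X$ and $Y$ are orthogonal, so $(|\lambda|^2+\|X\|^2)\|Y\|^2=\|\eta\|^4$. As $\|\eta\|^2$ is an irreducible polynomial in $\eta,\bar\eta$, both factors are multiples of $\|\eta\|^2$. By \eqref{e3} so is $|\lambda|^2$, which is impossible.\smallskip

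\emph{Case $d\geq1$, with $c$ taking values in a line $\CC c_0$.} Modulo $c_0$ we have $\alpha_1Y=\alpha_2X$. Thus, modulo $c_0$, $(X,Y)=(\alpha_1f,\alpha_2f)$ for a fixed vector $f$, which is zero if $d=2$. This gives $\dim F\leq2$.\smallskip

\emph{Case $d=1$, with $c$ of rank at least two.} Now $\alpha_1Y-\alpha_2X=\mu c$ for a linear form $\mu$. If $\mu\notin\spn\{\alpha_1,\alpha_2\}$, then $(X,Y)=(\alpha_1f,\alpha_2f)$ on $\ker\mu$, so $\dim F\leq3$. Otherwise we may assume that $\mu=m\alpha_1$. Then $\alpha_1(Y-mc)=\alpha_2X$, so $X=\alpha_1f$ and $\dim H_0\geq3$. At a non-trivial common zero of $\alpha_1$ and $\alpha_2$ the right-hand side of \eqref{e1} vanishes, a contradiction.
\end{proof}

\begin{lemma}\label{l 1 to exceptional} Suppose $\soc(C)=H_1\otimes H_2$, with $\dim H_1\geq2$ and $\dim H_2\geq5$, and let $D$ be exceptional. Every rank-one isometry $T:\soc(C)\to D$ preserves orthogonality.
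\end{lemma}

\begin{proof}
The factor of type 5 is a Peirce-1 subspace of the factor of type 6, with the same minimal tripotents. So we may assume that $D$ has type 6.

Take orthonormal $\xi_0,\xi_1\in H_1$, a unit vector $\eta_0\in H_2$, and a four-dimensional subspace $H_0\perp\eta_0$. Put $p=T(\xi_0\otimes\eta_0)$ and $z=T(\xi_1\otimes\eta_0)$. For $\eta\in H_0$ put $x=T(\xi_0\otimes\eta)$, and write $T(\xi_1\otimes\eta)=v_1+v_0$ with $v_k\in D_k(p)$. By Corollary \ref{c monotone}, $z,x\in D_1(p)$. We must show that $v_1=0$.

Let $Q(w)=\{w,p,w\}$ for $w\in D_1(p)$. Evaluating $G$ at $p$ shows that an element $p+w+w_0$ of $\R(D)$, with $w_0\in D_0(p)$, satisfies $w_0=Q(w)$. Applied to the image of $(\xi_0+\lambda\xi_1)\otimes(\eta_0+\eta)$, this gives
\begin{equation}\label{e5}
\lambda v_0=Q(\lambda z+x+\lambda v_1)\qquad(\lambda\in\CC,\ \eta\in H_0).
\end{equation}
The spaces $D_1(p)$ and $D_0(p)$ are the half-spin and vector modules of $Spin(10)$, and $Q$ is the quadratic map defining the pure spinors (see \cite{Loos,Chev}). So there are unitary identifications $D_1(p)=\CC\oplus\Lambda^2E\oplus E^*$ and $D_0(p)=E^*\oplus E$, with $\dim E=5$ and $\Lambda^4E=E^*$, for which
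$$z=(1,0,0),\qquad Q(\mu,\omega,f)=\big(\mu f-\tfrac12\omega\wedge\omega,\ \iota_f\omega\big).$$
Since $x,v_1\perp_2z$, comparing bidegrees in \eqref{e5} yields $x=(0,\omega,f)$, $v_1=(0,\omega',0)$ and $v_0=(f,0)$. Here $\omega,\omega',f$ are linear in $\eta$, and
$$\omega\wedge\omega=\omega'\wedge\omega'=\omega\wedge\omega'=0,\qquad\iota_f\omega=\iota_f\omega'=0.$$
As $T$ preserves inner products, $\|\omega(\eta)\|=\|\omega'(\eta)\|$ and $\omega(H_0)\perp_2\omega'(H_0)$.

Let $k$ be the common rank of $\omega$ and $\omega'$. The map $f$ is injective on their common kernel $Z$. By polarization, $f(Z)$ annihilates $\omega(H_0)$ and $\omega'(H_0)$. Both spaces therefore lie in $\Lambda^2E'$, where $\dim E'=k+1$. Hence $2k\leq\binom{k+1}2$, so $k\in\{0,3,4\}$.

If $k=3$, they are complementary isotropic subspaces of $\Lambda^2\CC^4$. Then $\omega(\eta)\wedge\omega'(\eta')$ is a non-degenerate alternating form on the three-dimensional space $H_0/Z$, which is impossible. If $k=4$, both spaces have the form $a\wedge E$, and any two such spaces intersect non-trivially. Therefore $k=0$.
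\end{proof}

\begin{theorem}\label{t nonsurjective} Let $\Phi:\U(C)\to\U(D)$ be any map preserving $TTP$ between two Cartan factors. Then at least one of the following holds.
\begin{enumerate}[$(a)$]
\item $\Phi$ extends to a weak$^*$ continuous isometric triple homomorphism.
\item The linear span of the range of $\Phi$ lies in $\R(D)$, so its closure is a rank-one subtriple.
\item The range of $\Phi$ lies in a spin corner of $D$.
\item $C$ is $S_3$ or $S_4$, $D$ has type $2$, and the range lies in a copy of $A_5$.
\item $D$ is exceptional, and $C$ is $M_{m,n}$ with $2\leq m,n\leq4$, or $S_n$ with $3\leq n\leq6$.
\end{enumerate}
If $C$ and $D$ have rank $\geq2$ and $s(D)<2s(C)$, then $(a)$ or $(b)$ holds.
\end{theorem}

\begin{proof}
If $C$ has rank one, $(a)$ holds by Corollary \ref{c monotone}. If $D$ has rank one, $(b)$ holds. Assume that both ranks are at least two.

If $s(D)<2s(C)$, Proposition \ref{p corner}$(c)$, Lemma \ref{l dichotomy} and Corollary \ref{c monotone} give $(a)$ or $(b)$. If $C$ or $D$ is a spin factor, Proposition \ref{p corner} gives $(b)$ or $(c)$.

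In the remaining cases, $s(C),s(D)\in\{3,4,6,8,10\}$ and $s(D)\geq2s(C)$. If $s(D)=6$, then $C$ has type 3 and $D$ has type 2. Lemmas \ref{l 3 to 2} and \ref{l dichotomy} give $(a)$ or $(b)$, unless the range lies in a copy of $A_5$. In that event $\dim C\leq10$, and $(d)$ holds.

Otherwise $D$ is exceptional, $C$ has type 1 or 3, and $\dim C\leq27$. Lemma \ref{l 1 to exceptional} then gives $(a)$ or $(e)$.
\end{proof}

For $D=B(H)$ we have $s(D)=4$, so only $(a)$ and $(b)$ occur. This is the non-surjective form of Moln\'ar's theorem. Alternative $(b)$ is realized, for every $C$, by the inclusion of $\soc(C)$ in its Hilbert space completion. The other alternatives are also needed.

\begin{remark}\label{r spin}
Let $C$ have rank $\geq 2$, and put $V=\soc(C)$. A rank-one isometry $T$ of $V$ into a spin factor defines a symmetric bilinear form $\beta(x,y)=\ip{Tx}{\overline{Ty}}$ satisfying
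$$|\beta(x,y)|\leq\|x\|_2\|y\|_2,\qquad\beta(e,e)=0\quad(e\in\U(C)).$$
This form determines $T$ up to an isomorphism of the closed subtriple spanned by $T(V)$ and $\overline{T(V)}$.

Every such form occurs. Equip $V\oplus\overline V$ with the positive semidefinite form
$$\ip x{x'}+\ip{y'}y+\beta(x,y')+\overline{\beta(x',y)}$$
and the conjugation $(x,\bar y)\mapsto(y,\bar x)$. Pass to the Hausdorff completion, and put $Tx=(x,0)$. Then $\rho(Te,Tv)=|\beta(e,v)|^2$.

The choice $\beta(x,x)=\varepsilon\ip{G(x)e}v$, with $e\perp v$ and $\varepsilon>0$ small, gives a map satisfying neither $(a)$ nor $(b)$. If $C$ is a spin factor, the target so constructed has dimension $2s(C)$, so it embeds in a spin corner of every $D$ with $s(D)\geq2s(C)$. The threshold in Theorem \ref{t nonsurjective} is therefore sharp.
\end{remark}

\begin{remark}\label{r sporadic}
The compact group $Sp(2)=Spin(5)$ acts transitively on the unit sphere of $\CC^4$. Both $S_4$ and $A_5=\Lambda^2\CC^5$ carry its adjoint representation. A unitary intertwiner sends a highest weight vector $\xi\otimes\xi$ to a decomposable vector. By transitivity, it is a rank-one isometry of $S_4$ onto $A_5$.

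Similarly, the factor $D$ of type 5 is the half-spin module of $Spin(10)$, and its minimal tripotents are the unit pure spinors. Its restriction to $Spin(5)\times Spin(5)$ is $\CC^4\otimes\CC^4$. The weights of the restriction are simple, so its weight vectors are weight vectors for $Spin(10)$, and hence pure. Transitivity gives a rank-one isometry of $M_{4,4}$ onto $D$.

These two linear bijections go from rank four to rank two, and they satisfy none of $(a)$--$(c)$. So the bound 4 in $(d)$, and for type 1 in $(e)$, is attained. We do not know whether $S_5$ and $S_6$ can actually occur in $(e)$.
\end{remark}

\subsection{Preservers of the modulus}

We write $\overline C$ and $\overline H$ for conjugate spaces. The following maps $\kappa:\U(C)\to\U(C')$, defined up to phases, preserve $|TTP|$:
\begin{enumerate}[$(i)$]
\item the identity onto $C'=C$ or onto $C'=\overline C$;
\item the \emph{partial conjugations} $\xi\otimes\eta\mapsto\xi\otimes\bar\eta$ and $\xi\otimes\eta\mapsto\bar\xi\otimes\eta$, for $C$ of type 1;
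\item the map $\xi\otimes\xi\mapsto\xi\otimes\bar\xi$, for $C=S(H)$ with $\dim H\geq2$, where $\soc(C')=H\otimes\overline H$.
\end{enumerate}

\begin{theorem}\label{t Wigner} Let $\Phi:\U(C)\to\U(N)$ be any map preserving $|TTP|$. There are a map $\kappa$ as above and a map $\Psi:\U(C')\to\U(N)$ preserving $TTP$ such that $\Phi(e)\in\TT\,\Psi(\kappa(e))$ for every $e$.
\end{theorem}

\begin{proof}
We may assume that $C\neq\CC$. Put $V=\soc(C)$, and let $W$ be the Hilbert space completion of $\soc(N)$. The families $e\otimes\bar e$ and $\Phi(e)\otimes\overline{\Phi(e)}$ have the same Gram matrix. So a linear isometry $\Lambda$, defined on the span of the first family, sends $e\otimes\bar e$ to $\Phi(e)\otimes\overline{\Phi(e)}$.\smallskip

\textbf{Case 1:} $s(C)\geq5$. A polynomial in $t$ and $\bar u$ is determined by its values at $u=t$. Apply this to $\gamma(t)\otimes\overline{\gamma(u)}$, with $\gamma$ as in (F4). It shows first that $\Lambda$ is defined on all of $V\otimes\overline V$. Applied to $2\times2$ minors, it shows that $\Lambda(x\otimes\bar y)$ is a simple tensor for $x,y\in\R(C)$. Also, $\Lambda$ commutes with the adjoint $(x\otimes\bar y)^*=y\otimes\bar x$.

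Thus $L_e(x)=\Lambda(x\otimes\bar e)$ is a rank-one isometry of $V$ into $W\otimes\overline W$, whose spin corners have dimension 4. By Proposition \ref{p corner}$(b)$, $t(S)=0$ for all $S$. By Lemma \ref{l dichotomy}, $L_e(V)$ consists of simple tensors. It is therefore contained in exactly one of $W\otimes\overline{\Phi(e)}$ and $\Phi(e)\otimes\overline W$. Call $e$ \emph{left} in the first case and \emph{right} in the second.

Suppose $e$ is left and $v$ is right. The non-zero tensor $L_e(v)=L_v(e)^*$ lies in both $W\otimes\overline{\Phi(e)}$ and $W\otimes\overline{\Phi(v)}$. Then $\Phi(v)\in\TT\Phi(e)$, so $v\in\TT e$, which is absurd. Hence all minimal tripotents are of the same kind.

If all are left, fix $e$ and write $L_e(x)=Tx\otimes\overline{\Phi(e)}$, where $T$ is a linear isometry. Since $L_e(v)=L_v(e)^*\in\Phi(v)\otimes\overline W$, we get $Tv\in\TT\Phi(v)$ for all $v$. If all are right, the same argument gives a conjugate-linear $T$.\smallskip

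\textbf{Case 2:} $C$ has rank one, or $s(C)\in\{3,4\}$. Now $\R(C)$ is parametrized by $x(\xi)=\xi_1$, $\xi_1\otimes\xi_1$ or $\xi_1\otimes\xi_2$, where $\xi_j\in H_j$ and $\dim H_j\geq2$. Let $d_j$ be the degree of $x$ in $\xi_j$.

Restrict to finite dimensional subspaces of the $H_j$, of dimension at least two. Then $\Lambda(x(\xi)\otimes\overline{x(\xi)})$ is a Hermitian matrix of rank one over the factorial ring $\CC[\xi,\bar\xi]$. It therefore equals $g\,a\otimes\bar a$, where $g$ is a real polynomial and $a$ is a polynomial map with coprime coordinates. Put $k(\xi,\eta)=\ip{a(\xi)}{a(\eta)}$. Since $\Lambda$ is an isometry,
$$g(\xi)g(\eta)\,k\,\bar k=\prod_j\ip{\xi_j}{\eta_j}^{d_j}\ip{\eta_j}{\xi_j}^{d_j}.$$
The factors on the right are irreducible, and each involves both $\xi$ and $\eta$. Hence $g$ is a positive constant, which we normalize to 1. Using $k(\xi,\xi)\geq0$, we obtain
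\begin{equation}\label{e6}
k(\xi,\eta)=\prod_j\ip{\xi_j}{\eta_j}^{p_j}\ip{\eta_j}{\xi_j}^{d_j-p_j},\qquad0\leq p_j\leq d_j.
\end{equation}
The map $a$ is unique up to a constant in $\TT$. Once normalized at one point, these maps are compatible as the subspaces increase. So $a$ is defined globally, satisfies \eqref{e6}, and $\Phi(x(\xi))\in\TT a(\xi)$ for unit vectors $\xi_j$.

The kernels \eqref{e6} are exactly the Gram kernels of the maps $\kappa\circ x$. Hence, for a suitable $\kappa$, the assignment $\kappa(x(\xi))\mapsto a(\xi)$ extends to a linear map $T:\soc(C')\to\soc(N)$ preserving inner products. In cases $(i)$ and $(ii)$ it is clearly a rank-one isometry. In case $(iii)$, $G(T(\xi\otimes\bar\eta))$ is a polynomial in $\xi$ and $\bar\eta$ which vanishes for $\eta=\xi$. It therefore vanishes identically, and again $T$ is a rank-one isometry.
\end{proof}

\begin{corollary}\label{c Wigner} Up to phases, every surjection $\U(C)\to\U(D)$ preserving $|TTP|$ is a linear or conjugate-linear triple isomorphism, possibly preceded by a partial conjugation when $C$ has type $1$.
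\end{corollary}

\begin{proof}
The map $\Psi$ is bijective, so $\kappa$ is surjective up to phases. This excludes $(iii)$, and Corollary \ref{c monotone} applies to $\Psi$.
\end{proof}

\subsection{Preservers of zero pseudo-probability}

For $A\subseteq\U(M)$, let $A^\circ$ be the set of minimal tripotents $w$ with $TTP(w,a)=0$ for all $a\in A$.

\begin{lemma}\label{l closure} If $s(C)\geq4$ and $e,v\in\U(C)$, then $\{e,v\}^{\circ\circ}=\U(C)\cap\spn\{e,v\}$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. Put $V=\soc(C)$. For $p\in\U(C)$, computing in blocks shows that $P_0(p)$ maps $\R(C)$ into itself, and that $P_1(p)V$ is spanned by elements of $\R(C)$.

Let $S=C_2(p+p')$ be a spin corner containing $e$ and $v$. Its orthogonal complement in $V$ is
$$P_0(p')P_1(p)V\oplus P_0(p)P_1(p')V\oplus P_0(p)P_0(p')V,$$
which is thus spanned by elements of $\R(C)$. Hence every $w\in\{e,v\}^{\circ\circ}$ lies in $S$.

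Put $U=\spn\{e,v\}$. If $\ip e{\bar v}\neq0$, then $q$ is non-degenerate on $S\ominus U$, a space of dimension at least two. This space is spanned by null vectors, so $w\in U$.

If $\ip e{\bar v}=0$, then $S\ominus U=\overline U\oplus S'$, where $\overline U$ consists of null vectors and $S'$ is self-conjugate. Thus $w\in U\oplus S'$. If $\dim S'\neq1$, then $S'$ is spanned by null vectors, so $w\in U$. If $\dim S'=1$, the equation $q(w)=0$ forces $w\in U$.
\end{proof}

We call $[e]=\TT e$ a \emph{ray}. An \emph{orthoisomorphism} $\PP(H)\to\PP(K)$ is a bijection between the rays of two Hilbert spaces which preserves orthogonality in both directions. By Uhlhorn's theorem \cite{Uhl}, it is induced by a unitary or an antiunitary when $\dim H\geq3$. In dimension two, it is an arbitrary bijection of the Bloch sphere commuting with the antipodal map.

We identify the rays of $S(H)$ with $\PP(H)$ through $[\xi\otimes\xi]\mapsto[\xi]$. This identification respects the relation $TTP=0$.

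\begin{theorem}\label{t Uhlhorn} Let $M=\bigoplus_i^{\ell_\infty}C_i$ and $N=\bigoplus_j^{\ell_\infty}D_j$ be atomic JBW$^*$-triples. Let $\Phi:\U(M)\to\U(N)$ be a surjection such that
$$TTP(e,v)=0\iff TTP(\Phi(e),\Phi(v))=0.$$
Then $\Phi$ induces a bijection $\phi$ between the sets of rays, and there is a bijection $\sigma$ with $\Phi(\U(C_i))=\U(D_{\sigma(i)})$. For each pair $C=C_i$, $D=D_{\sigma(i)}$, one of the following holds.
\begin{enumerate}[$(a)$]
\item $s(C)\geq5$, and $\phi$ is induced by a linear or conjugate-linear triple isomorphism $C\to D$.
\item $\soc(C)=H_1\otimes H_2$ and $\soc(D)=K_1\otimes K_2$, with all four dimensions at least two. After possibly interchanging $K_1$ and $K_2$, we have $\phi[\xi\otimes\eta]=\phi_1[\xi]\otimes\phi_2[\eta]$ for orthoisomorphisms $\phi_j:\PP(H_j)\to\PP(K_j)$.
\item $C$ is a Hilbert space $H$ or $S(H)$, $D$ is a Hilbert space $K$ or $S(K)$, and $\phi$ is an orthoisomorphism $\PP(H)\to\PP(K)$.
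\end{enumerate}
Conversely, every map of this form preserves $TTP=0$ in both directions.
\end{theorem}

\begin{proof}
The converse is clear. We have $\{e\}^{\circ\circ}=[e]$, by Lemma \ref{l closure} when $s\geq4$ and trivially for the factors in $(c)$. So $\phi$ is a well-defined bijection commuting with $A\mapsto A^\circ$. It preserves the connected components of the relation $TTP\neq0$, which gives $\sigma$. From now on we work in $C$ and $D$.\smallskip

\emph{Step 1: the factors in $(c)$.} In these factors, $\{e,v\}^{\circ\circ}$ contains infinitely many rays whenever $[e]\neq[v]$. If $s(C)\geq4$ and $e\perp v$, it contains exactly two, by Lemma \ref{l closure}. Hence $C$ is as in $(c)$ if and only if $D$ is, and then $(c)$ holds. We may now assume that $s(C),s(D)\geq4$.\smallskip

\emph{Step 2: lines and planes.} A \emph{line} (respectively, a \emph{plane}) is the set of rays in a subspace of dimension two (respectively, three) contained in $\R(C)$. Two distinct rays are \emph{joined} if they lie on a line. By Lemma \ref{l closure}, the lines are the sets $\{e,v\}^{\circ\circ}$ with more than two rays. So $\phi$ and $\phi^{-1}$ map lines onto lines.

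If a ray outside a line $\ell$ is joined to every ray of $\ell$, the union of the joining lines is a plane, and every plane arises in this way. Thus planes are preserved as well.\smallskip

\emph{Step 3: type $1$.} If $s(C)=4$, two distinct unjoined rays $[\xi\otimes\eta]$ and $[\xi'\otimes\eta']$ are both joined to exactly two rays, namely $[\xi\otimes\eta']$ and $[\xi'\otimes\eta]$. If $s(C)\geq5$, there are infinitely many such rays. Indeed, inside a spin corner they are the null rays of a non-degenerate subspace of dimension at least three. So $s(C)=4$ if and only if $s(D)=4$.

In that case, the maximal sets of pairwise joined rays form the two families $\PP(\xi\otimes H_2)$ and $\PP(H_1\otimes\eta)$. Two distinct such sets are disjoint exactly when they belong to the same family. Therefore $\phi$ has the product form in $(b)$. Fixing one tensor factor shows that $\phi_1$ and $\phi_2$ are orthoisomorphisms.\smallskip

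We are left with $s(C),s(D)\geq5$. By Corollary \ref{c Wigner}, it suffices to prove that $\phi$ preserves $|TTP|$.\smallskip

\emph{Step 4: $s(C)\geq6$.} A line $\PP(U)$ lies in a spin corner $S$, and $S\ominus(U\oplus\overline U)$ contains a non-zero null vector. So every line lies in a plane. By Uhlhorn's theorem for $\CC^3$, $\phi$ preserves $|TTP|$ on every line.

Now take arbitrary $e,v$, and write $e=\xi\otimes\eta$ and $v=\xi'\otimes\eta'$ in a block. Put $w=\xi'\otimes\eta$ and $w'=\xi''\otimes\eta$, where $\xi',\xi''$ is an orthonormal basis of $\CC^2$. Then $e$ lies on the line through $w$ and $w'$, and $w'\in\{w,v\}^\circ$. Consequently $\ip ev=\ip ew\ip wv$. The images satisfy the same relations, so
$$\ip{\Phi(e)}{\Phi(v)}=\ip{\Phi(e)}{\Phi(w)}\ip{\Phi(w)}{\Phi(v)}.$$
Each of the pairs $e,w$ and $w,v$ lies on a line. Hence $|\ip{\Phi(e)}{\Phi(v)}|=|\ip ev|$.\smallskip

\emph{Step 5: $s(C)=5$.} Here $C$ is the five-dimensional spin factor, which contains no planes. Neither does $D$, so $s(D)=5$.

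Let $J$ be an antiunitary on $\CC^4$ with $J^2=-1$, and let $\omega(\xi,\eta)=\ip\xi{J\eta}$ be the associated symplectic form. We realize both factors as the kernel of $\omega$ in the spin factor $\Lambda^2\CC^4$. The rays are the $\omega$-isotropic two-dimensional subspaces of $\CC^4$. The lines are the sets
$$\ell_\xi=\PP\big(\xi\wedge\{\xi,J\xi\}^\perp\big),\qquad[\xi]\in\PP(\CC^4),$$
consisting of the isotropic subspaces which contain $\xi$.

As in the proof of Lemma \ref{l closure}, $\ell_\xi^\circ$ is a single line. It contains $\ell_{J\xi}$, so it equals $\ell_{J\xi}$. Therefore
$$\ell_\eta\cap\ell_\xi^\circ\neq\emptyset\iff\omega(\eta,J\xi)=0\iff\ip\eta\xi=0.$$
The action of $\phi$ on lines is thus an orthoisomorphism of $\PP(\CC^4)$, induced by a unitary or antiunitary $u$. Since $\ell_\xi\cap\ell_\eta=\{[\xi\wedge\eta]\}$ for every ray $[\xi\wedge\eta]$, we get $\phi[\xi\wedge\eta]=[u\xi\wedge u\eta]$. So $\phi$ preserves $|TTP|$.
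\end{proof}

\subsection{Isometries}

For the metric given by the triple norm, dropping surjectivity creates no exceptional cases.

\begin{theorem}\label{t Tingley} Every isometry $\Delta:\U(M)\to\U(N)$, not necessarily surjective, extends uniquely to a weak$^*$ continuous real linear isometry $M\to N$.
\end{theorem}

\begin{proof}
Put $r=\operatorname{Re}\ip ev$ and $d_\pm=\|e\pm v\|^2$. The distance formula in \cite[Proposition 3.3]{FerPe} reads
$$d_\pm=(1\pm r)+\sqrt{(1\pm r)^2-\rho(e,v)}.$$
In particular, $\|e-v\|=2$ forces $r=-1$, that is, $v=-e$. Hence $\Delta(-e)=-\Delta(e)$, and $\Delta$ preserves both $d_+$ and $d_-$.

The two equations $d_\pm^2-2(1\pm r)d_\pm+\rho(e,v)=0$ give
$$r=\frac{(d_+-d_-)(d_++d_--2)}{2(d_++d_-)},\qquad\rho(e,v)=2(1+r)d_+-d_+^2.$$
So $\Delta$ preserves $r$ and $\rho$. As it preserves the real inner product $r$, it extends to a real linear map $T:\soc(M)\to\soc(N)$. As it preserves $\rho$, it preserves orthogonality, and (F1) gives $\|Tx\|=\|x\|$.

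We extend $T$ to the norm closure of the socle and take its bitranspose. Uniqueness follows from the weak$^*$ density of $\soc(M)$.
\end{proof}

\end{document}
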